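\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\UP}{UP}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BD}{\mathbf D}
\newcommand{\BF}{\mathbf F}
\newcommand{\BT}{\mathbf T}
\newcommand{\BX}{\mathbf X}
\newcommand{\BY}{\mathbf Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}
\begin{frontmatter}
\title{Regular families of structures, ladders and duality pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

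\begin{abstract}
Erd\H os, P\'alv\"olgyi, Tardif and Tardos proved that every regular family of
forests has a finite set of finite homomorphism duals. For obstructions with
cycles one has to admit infinite duals, and the natural requirement is that
they be $\omega$-categorical. We determine, within bounded treewidth, the
shapes of obstructions for which regularity is still enough. Let $\cG$ be a
regular class of graphs of bounded treewidth. Every regular family of
structures with Gaifman graphs in $\cG$ has a finite set of
$\omega$-categorical duals if and only if the graphs in $\cG$ have no large
ladders, that is, no two non-adjacent induced paths joined by many disjoint
paths. The same condition decides whether containment of Datalog programs in
the queries defined by such families is decidable. For minor-closed classes
both properties are equivalent to the exclusion of a $2\times n$ grid with
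subdivided rungs.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Two families $\cO$ and $\cD$ of relational structures form a {\em duality pair}
if every finite structure $\BA$ satisfies exactly one of the following
conditions.
\begin{quote}
Some member of $\cO$ has a homomorphism to $\BA$.\\
$\BA$ has a homomorphism to some member of $\cD$.
\end{quote}
The members of $\cO$ are the {\em obstructions} and those of $\cD$ the {\em
duals}. Terminology is collected in Section~\ref{sec:prelim}.

Which families of obstructions have well-behaved duals? Ne\v set\v ril and
Tardif~\cite{NT} showed that a connected core has a finite dual precisely when
it is a tree. Erd\H os, P\'alv\"olgyi, Tardif and Tardos~\cite{EPTT} treated
infinite families. They defined regular families of forests by a condition of
Myhill--Nerode type, proved that each of them has a finite set of finite duals,
and showed that an antichain of cores has such duals only if it is a regular
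family of forests.

So an antichain of cores with cycles needs infinite duals. The usual substitute
for finiteness is $\omega$-categoricity, under which the algebraic theory of
constraint satisfaction remains available (see~\cite{Bod}). Cherlin, Shelah and
Shi~\cite{CSS} constructed an $\omega$-categorical dual for every finite family
of connected graphs. Building on~\cite{EPTT}, Hubi\v cka and
Ne\v set\v ril~\cite{HN1} did the same for infinite families whose members
split along minimal cuts into finitely many kinds of pieces.

The problem is well understood for families that are closed upwards in the
homomorphism order. For these the existence of $\omega$-categorical duals is
itself a Myhill--Nerode condition, by work of Bodirsky, Hils and
Martin~\cite{BHM} (see also~\cite{HN1,HN2}). Bodirsky, Kn\"auer and
Rudolph~\cite{BKR} deduced that an upward closed family definable in guarded
second-order logic has a finite set of such duals. But obstruction sets are
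seldom upward closed. What one is given is a regular family $\cO$ of sparse
structures, and what one needs is the regularity of its upward closure
$\UP(\cO)$. Upward closures can be much more complicated than the families
generating them~\cite{BFKR}. Already in treewidth two there is a family
definable in monadic second-order logic whose class of avoiding structures is
not homogenizable~\cite{AT}.

The same difficulty is known in database theory. A Datalog program accepts the
upward closure of its expansions, which form a family of bounded treewidth.
Containment of one program in another is undecidable~\cite{Sh}. It becomes
decidable when the containing query is monadic~\cite{CGKV,Cou},
guarded~\cite{BtCO,BoKR}, built from regular path queries~\cite{CGV,RRV}, or
obtained by nesting such queries~\cite{RK,BoKR}.

We show that a single configuration is responsible for both difficulties. A
{\em ladder} in a graph consists of two disjoint induced paths with no edge
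between them and a set of disjoint paths, the {\em rungs}, from one to the
other. Our main result, Theorem~\ref{th:main}, says that for a regular class
$\cG$ of graphs of bounded treewidth the following are equivalent.
\begin{itemize}
\item The ladders in $\cG$ have boundedly many rungs.
\item Regular families with Gaifman graphs in $\cG$ have regular upward closures.
\item They have finite sets of $\omega$-categorical duals.
\item Containment of Datalog programs in their upward closures is decidable.
\end{itemize}
The first condition holds for forests, finite classes, outerplanar graphs and
classes with minimal separators of bounded size. It survives the addition of
apex vertices and the formation of clique-sums. It yields a decidable class of
Datalog programs in which containment is decidable
(Corollary~\ref{cor:datalog}). This class includes the monadic, the guarded and
the regular queries, as well as programs with unguarded binary recursion.

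The criterion concerns classes of graphs. An individual family with large
ladders may still have duals, and we do not characterize when this happens.

Ladders of a very similar kind, called skinny ladders, were introduced by
Gartland and Lokshtanov~\cite{GL} in the study of graphs with few minimal
separators; see also~\cite{Gaj}. Graphs without an ordinary ladder minor are
described in~\cite{HJMSW}. Our proof uses neither structure theory. Its
standard ingredients are a composition argument in the style of Feferman and
Vaught and the fact that a tree with many leaves contains a large star or a
large comb.

Section~\ref{sec:prelim} fixes notation and discusses ladders.
Section~\ref{sec:regular} introduces regular families of arbitrary structures,
and Section~\ref{sec:duals} obtains duals from a regular upward closure; the
material of these two sections is essentially known. In
Section~\ref{sec:ladders} we show that large ladders destroy duality, and we
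derive the main theorem from Theorem~\ref{th:up}, according to which regularity
passes to the upward closure when there are no large ladders. The proof of
Theorem~\ref{th:up} is the main work and occupies Section~\ref{sec:up}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relational structures}
A {\em type} $\sigma$ is a finite set of relation symbols with arities. A
$\sigma$-structure $\BA$ has a set of vertices and a relation $R(\BA)$ for each
$R\in\sigma$. Structures are finite, except that duals may be countable. A
countable structure is {\em $\omega$-categorical} if its automorphism group has
finitely many orbits on $m$-tuples for every $m$. This includes the finite
structures.

In the {\em Gaifman graph} of $\BA$ two distinct vertices are adjacent if they
occur in a common tuple. A family of structures is {\em over} a class $\cG$ if
all its Gaifman graphs belong to $\cG$.

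A {\em tree decomposition} of a graph assigns a set $\beta(u)$ of vertices, a
{\em bag}, to each node $u$ of a tree, so that every edge lies in a bag and the
nodes whose bags contain a given vertex form a non-empty subtree. Every clique
then lies in a bag. The intersections of adjacent bags are the {\em adhesion
sets}. The {\em treewidth} is less than $w$ if there is a decomposition with
bags of size at most $w$.

\subsection{Homomorphisms and Datalog}
We write $\BA\to\BB$ if there is a homomorphism, that is, a map of the vertices
that preserves all relations. The {\em upward closure} of a family $\cO$ is
$$\UP(\cO)=\{\BA\mid \BF\to\BA\mbox{ for some }\BF\in\cO\}.$$
Here $\BA$ ranges over all finite $\sigma$-structures. The pair $(\cO,\cD)$ is a
duality pair if and only if $(\UP(\cO),\cD)$ is one.

A {\em Datalog program} is a finite set of Horn rules whose heads use auxiliary
predicates, one of which is a nullary goal. We assume that no variable is
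repeated in an atom with an auxiliary predicate. Every program can be brought
to this form. Unfolding the goal along a finite derivation tree produces a
$\sigma$-structure, called an {\em expansion}. The program {\em accepts} the
upward closure of its expansions.

\subsection{Ladders}
\begin{definition}
A {\em ladder} in a graph consists of two vertex-disjoint induced paths with no
edge between them, the {\em rails}, and of pairwise vertex-disjoint paths, the
{\em rungs}, each having one end on either rail. The {\em ladder number} of a
graph is the largest number of rungs of a ladder in it, or $0$ if it has no
ladder.
\end{definition}

The ladder number does not increase when we pass to an induced subgraph. The
next lemma supplies examples and is not needed for the main theorem.

\begin{lemma}\label{lem:examples}
\begin{enumerate}[(a)]
\item If every minimal separator between two vertices has size at most $k$,
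then the ladder number is at most $k$.
\item Adding a vertex to a graph of ladder number $k$ gives ladder number at
most $2k+1$.
\item Suppose that the bags of a tree decomposition induce graphs of ladder
number at most $k$, and that its adhesion sets are cliques of size at most $w$.
Then the ladder number is at most $k+4w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A minimal set that is disjoint from the rails and separates them is such a
separator, and it meets every rung.

(b) Deleting a vertex destroys at most one rung and cuts at most one rail in two.

(c) If no bag meets both rails, some adhesion set meets every rung. Otherwise
let $B$ be a bag meeting both. Being induced, each rail meets $B$ in a subpath,
so it has at most two tails outside $B$. A tail lies behind an adhesion set that
meets its rail, so the other rail does not enter that branch. Hence at most
$4w$ rungs have an end outside $B$. The remaining rungs can be shortcut through
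the adhesion sets so as to lie in $B$.
\end{proof}

\section{Regular families of structures}\label{sec:regular}

An {\em $m$-rooted} structure has a list of $m\ge0$ distinct vertices, its
roots. The {\em sum} $\BX+\BY$ of two $m$-rooted structures is their disjoint
union with corresponding roots identified, and $[\BX]$ is $\BX$ with the roots
forgotten.

\begin{definition}\label{def:regular}
The {\em extension set} of an $m$-rooted structure $\BX$ with respect to a
family $\cO$ is $\cO-\BX=\{\BY\mid[\BX+\BY]\in\cO\}$. We write
$\BX\sim_\cO\BX'$ if $\cO-\BX=\cO-\BX'$. The {\em index} of $\cO$ is the
function assigning to $m$ the number of classes of $m$-rooted structures. The
family is {\em regular} if all values of its index are finite.
\end{definition}

With one root and forests only, this is the definition of~\cite{EPTT}. In
general it is Courcelle's notion of recognizability. We call a family {\em
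definable} if it is defined by a monadic second-order sentence that may quantify
over sets of vertices and sets of tuples and may count modulo fixed integers. We
use the following known facts.
\begin{itemize}
\item A definable family is regular, and a bound on its index can be computed
from the sentence~\cite{CE}.
\item It is decidable whether a given sentence has a finite model of treewidth
less than a given $w$~\cite{CE}.
\item A regular class of graphs of bounded treewidth is definable~\cite{BP}.
\end{itemize}

\begin{lemma}\label{lem:necessary}
If $(\cO,\cD)$ is a duality pair and $\cD$ is a finite set of
$\omega$-categorical structures, then $\UP(\cO)$ is regular.
\end{lemma}
\begin{proof}
For $\BD\in\cD$ let $\BX(\BD)$ be the set of images of the root tuple of $\BX$
under homomorphisms to $\BD$. This is a union of orbits, so there are finitely
many possibilities for it. We have $[\BX+\BY]\to\BD$ exactly when $\BX(\BD)$
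meets $\BY(\BD)$. Thus these sets determine the extension set of $\BX$.
\end{proof}

The link between regularity and containment goes back to Courcelle~\cite{Cou}.

\begin{lemma}\label{lem:contain}
Let $\cU$ be an upward closed family, given by a membership test and a
computable bound on its index. Then one can decide whether every structure
accepted by a given Datalog program lies in $\cU$.
\end{lemma}
\begin{proof}
We have to decide whether some expansion lies outside $\cU$. Each node of a
derivation tree determines a rooted structure. If two nodes on a branch have the
same predicate and $\sim_\cU$-equivalent structures, we can replace the larger
subtree by the smaller one without affecting membership in $\cU$. So it is
enough to test the finitely many derivation trees of a computable depth.
\end{proof}

\section{Construction of duals}\label{sec:duals}

We use the following theorem of Bodirsky, Hils and Martin~\cite{BHM}. Let $\cC$
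be a non-empty class of finite structures closed under disjoint unions and
homomorphic preimages. Call two primitive positive formulas $\varphi,\varphi'$
in $m$ free variables equivalent if, for every such formula $\psi$, the
conjunction $\varphi\wedge\psi$ is satisfiable in $\cC$ exactly when
$\varphi'\wedge\psi$ is. If there are finitely many classes for each $m$, then
$\cC=\{\BA\mid\BA\to\BD\}$ for an $\omega$-categorical $\BD$.

This hypothesis holds when $\cC$ is regular. Indeed, a primitive positive
formula is a rooted structure in which some roots may coincide. Its class is
determined by these coincidences and by the $\sim_\cC$-classes of the structures
obtained by identifying roots in all possible ways.

The passage from one dual to several is similar to the arguments of~\cite{EPTT}
for forests and of~\cite{BKR} for definable classes.

\begin{theorem}\label{th:duals}
A family $\cO$ has a finite set of $\omega$-categorical duals if and only if
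$\UP(\cO)$ is regular.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:necessary}. Let $\cU=\UP(\cO)$ be regular. We
use sums without roots. Call $\BB\notin\cU$ {\em saturated} if
$\BB+\BA\sim_\cU\BB$ whenever $\BB+\BA\notin\cU$. Adding a summand can only
enlarge an extension set, and there are finitely many extension sets. Hence
every structure outside $\cU$ is a summand of a saturated one.

For saturated $\BB$ put $\cC_\BB=\{\BA\mid\BA+\BB\notin\cU\}$. There are
finitely many such classes, and their union is the complement of $\cU$. Each is
regular and closed under homomorphic preimages. If $\BA,\BA'\in\cC_\BB$, then
$\BB+\BA\sim_\cU\BB$, so $\BA+\BA'\in\cC_\BB$. The quoted theorem provides a
dual for each $\cC_\BB$.
\end{proof}

\section{Dualities and ladders}\label{sec:ladders}

A {\em rational relation} $\rho\subseteq\{0,1\}^*\times\{0,1\}^*$ is given by a
regular language $L$ over the alphabet $\{0,1,\varepsilon\}^2$. It consists of
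the pairs $(a_1\cdots a_n,b_1\cdots b_n)$ with
$(a_1,b_1)\cdots(a_n,b_n)\in L$, where $\varepsilon$ is read as the empty word.
It is undecidable whether a given rational relation contains all
pairs~\cite{FR}.

\begin{lemma}\label{lem:negative}
Let $\cG$ be a definable class of graphs of unbounded ladder number. Then some
definable family over $\cG$ has a non-regular upward closure. Moreover, there is
a Datalog program $\Pi$ for which it is undecidable, given a definable family
$\cO$ over $\cG$, whether all structures accepted by $\Pi$ lie in $\UP(\cO)$.
\end{lemma}
\begin{proof}
Call a ladder {\em straight} if its rungs meet the rails only in their ends
$p_0,\dots,p_n$ and $q_0,\dots,q_n$, the $i$th rung joins $p_i$ to $q_i$, and
the rails run from $p_0$ to $p_n$ and from $q_0$ to $q_n$ through these vertices
in order. By shortening rungs and rails and applying the Erd\H os--Szekeres
theorem, we find straight ladders in $\cG$ for every $n\ge0$.

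Our type has binary symbols $E_0,E_1,E_\varepsilon,N$ and four unary symbols.
Let $\rho$ be given by $L$. Take a graph in $\cG$, a straight ladder in it with
$n+1$ rungs, and a word $(a_1,b_1)\cdots(a_n,b_n)\in L$. Mark $p_0,p_n,q_0,q_n$
by the four unary symbols and direct the rails away from $p_0$ and $q_0$. Put
the rail arc leaving $p_{i-1}$ into $E_{a_i}$, the one leaving $q_{i-1}$ into
$E_{b_i}$, and all other rail arcs into $E_\varepsilon$. Put every other edge
into $N$, in both directions. Let $\cO_\rho$ be the family of all structures
obtained in this way. It is definable: a sentence guesses the edge set of the
rungs, checks that the ladder is straight, and runs an automaton for $L$ along
the first rail.

For words $u,v$ let $\BT(u,v)$ consist of two disjoint directed paths spelling
$u$ and $v$ in $E_0,E_1$, and of one further vertex $o$. The ends of the paths
carry the corresponding unary symbols, and every vertex of the paths has an
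$E_\varepsilon$-loop. The relation $N$ consists of all pairs that involve $o$,
including $(o,o)$.

If a member of $\cO_\rho$ maps to $\BT(u,v)$, its rails spell $u$ and $v$.
Conversely, if they do, we map the rails onto the two paths and all other
vertices to $o$. This is a homomorphism, because every $N$-edge has an end off
the rails. Therefore
$$\BT(u,v)\in\UP(\cO_\rho)\iff(u,v)\in\rho.$$
Now $\BT(u,v)=[\BX_u+\BY_v]$ for two structures with the single root $o$. When
$\rho$ is equality, the structures $\BX_u$ have distinct extension sets, so
$\UP(\cO_\rho)$ is not regular. Finally, the structures $\BT(u,v)$ are the
expansions of a Datalog program $\Pi$, which generates each path by a binary
predicate holding $o$ and the current vertex. All of them lie in
$\UP(\cO_\rho)$ if and only if $\rho$ contains all pairs.
\end{proof}

\begin{theorem}\label{th:main}
For a regular class $\cG$ of graphs of bounded treewidth the following are
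equivalent.
\begin{enumerate}[(a)]
\item $\cG$ has bounded ladder number.
\item Every regular family over $\cG$, of any type, has a regular upward closure.
\item Every regular family over $\cG$, of any type, has a finite set of
$\omega$-categorical duals.
\item There is an algorithm that, given a Datalog program and a sentence
defining a family $\cO$ over $\cG$, decides whether all structures accepted by
the program lie in $\UP(\cO)$.
\end{enumerate}
\end{theorem}

Everything that remains to be proved is contained in the next statement.

\begin{theorem}\label{th:up}
Let $\cO$ be a regular family whose Gaifman graphs have treewidth less than $w$
and ladder number at most $k$. Then $\UP(\cO)$ is regular. A bound on its index
can be computed from the type, $w$, $k$ and a bound on the index of $\cO$.
\end{theorem}

The difficulty is that a homomorphism from an obstruction to $[\BX+\BY]$ may
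send arbitrarily many vertices to the same root. A small cut of the target then
pulls back to a large cut of the obstruction, about which the regularity of
$\cO$ says nothing directly. Such cuts occur even without large ladders. If a
vertex is joined to all vertices of a long path by paths of length two, the
ladder number is at most $3$, but the middle vertices form a large minimal
separator.

We postpone the proof to Section~\ref{sec:up} and first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:up}]
Statements (b) and (c) are equivalent by Theorem~\ref{th:duals}, and (a) implies
(b) by Theorem~\ref{th:up}. To obtain (d) from (a) we apply
Lemma~\ref{lem:contain}. Theorem~\ref{th:up} supplies the bound on the index.
Membership of $\BA$ in $\UP(\cO)$ is decidable, because the members of $\cO$
that map to $\BA$ form a definable family of bounded treewidth. Finally $\cG$ is
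definable, so if (a) fails, then (b) and (d) fail by Lemma~\ref{lem:negative}.
\end{proof}

Let $L_n$ be the $2\times n$ grid with each of its $n$ rungs subdivided once.

\begin{corollary}\label{cor:minor}
For any minor-closed class $\cG$, each of the statements (b), (c) and (d) holds
if and only if $L_n\notin\cG$ for some $n$.
\end{corollary}
\begin{proof}
Suppose that $L_n\notin\cG$. As $L_n$ is planar, $\cG$ has bounded
treewidth~\cite{RS}. A straight ladder with $n$ rungs has $L_n$ as a minor, so
$\cG$ also has bounded ladder number, and the previous proof applies. If $\cG$
contains all the graphs $L_n$, apply Lemma~\ref{lem:negative} to the definable
class that they form.
\end{proof}

The expansions of a Datalog program need not form a regular family, but they do
once the derivation is recorded. A {\em derivation graph} is obtained from the
Gaifman graph of an expansion by adding its derivation tree and joining each
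node to the variables of the rule applied there.

\begin{corollary}\label{cor:datalog}
Let $\Pi$ be a Datalog program whose derivation graphs have bounded ladder
number. Then the structures accepted by $\Pi$ have a finite set of
$\omega$-categorical duals. Given such a $\Pi$ and an arbitrary program $\Pi'$,
one can decide whether $\Pi$ accepts every structure accepted by $\Pi'$.
\end{corollary}
\begin{proof}
Enrich each expansion by its derivation tree, using new unary and binary
relations for the rule, the children and the variables of each node. This gives
a definable family $\cO$ of bounded treewidth whose Gaifman graphs are the
derivation graphs. A bound $k$ on the ladder number can be found by trying
$k=0,1,\dots$, since having a ladder with $k+1$ rungs is definable.

Let $\BA^+$ arise from $\BA$ by adding a vertex $o$ and putting all tuples that
contain $o$ into the new relations. Then $\Pi$ accepts $\BA$ if and only if
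$\BA^+\in\UP(\cO)$, provided $\BA$ is non-empty. Also
$[\BX+\BY]^+=[\BX^++\BY^+]$ with $o$ as an additional root. By
Theorem~\ref{th:up}, the accepted structures form a regular family with a
computable bound on its index. Apply Theorem~\ref{th:duals} and
Lemma~\ref{lem:contain}.
\end{proof}

The hypothesis of the corollary is decidable. The ends of the rungs on one rail
form a set satisfying a fixed monadic second-order formula, and the possible
sizes of such sets form an effectively semilinear set by the semi-linearity
theorem of~\cite{CE}.

The derivation graphs of a monadic program, or of one in which the head
variables of each rule occur together in a $\sigma$-atom of the body, are
clique-sums of graphs of bounded size. Those of a regular query~\cite{RRV}, with
transitive closures written as linear recursions, are built by boundedly many
rounds of the operations in Lemma~\ref{lem:examples}(b) and (c). So these
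queries are covered. So is the unguarded recursion
$$T(x,y)\leftarrow E_1(x,x'),\,E_2(x,y'),\,E_3(y,x'),\,E_4(y,y'),\,T(x',y').$$
Here a node and its two head variables form a layer of the derivation graph, and
two rails cannot both meet two consecutive layers.

Bounded treewidth cannot be dropped from Theorem~\ref{th:main}. Consider the
graphs made of three cliques, the middle one completely joined to the other two.
They have no induced path on four vertices, so their ladder number is at most
$3$. Yet the proof of Lemma~\ref{lem:negative} works for them, with non-induced
rails in the outer cliques and with $N$ made complete on each path of
$\BT(u,v)$.

\section{Upward closures of regular families without large ladders are regular}
\label{sec:up}

We prove Theorem~\ref{th:up} by induction on the width. For the induction to go
through we need a stronger statement, in which a hyperedge may stand for a large
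piece of an obstruction that has already been dealt with.

\subsection{Patterns and their shapes}

Let $\tau$ be a type, possibly with nullary symbols. A {\em $\tau$-pattern} has
a finite set of vertices, a list of distinct roots, and a finite multiset of
{\em hyperedges}. A hyperedge is a symbol together with a tuple of distinct
vertices of the right length. Gaifman graphs and homomorphisms are defined as
for structures. If $Z$ is a possibly infinite $\tau$-structure, then $G(Z)$ is
the set of images of the root tuple of $G$ under homomorphisms to $Z$. For a
family $\cP$ of $p$-rooted patterns, $\cP(Z)$ is the union of the sets $G(Z)$
with $G\in\cP$.

A {\em context} $U$ is a pattern with one additional unlabelled hyperedge. If
this hyperedge has length $q$ and $G$ has $q$ roots, then $U[G]$ is obtained by
substituting $G$ for it, and has the roots of $U$. We write $G\sim_\cP G'$ if
$U[G]\in\cP\iff U[G']\in\cP$ for all contexts $U$. Index and regularity are
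defined from this equivalence as before. A class of $\sim_\cP$ is {\em useful}
if $U[G]\in\cP$ for its members $G$ and some context $U$. If $G\sim_\cP G'$,
then $U[G]\sim_\cP U[G']$ for every context $U$, with any number of roots.

Let $K$ be a set of roots of $G$. We call $G$ {\em $(K,w)$-narrow} if its
Gaifman graph minus $K$ has a tree decomposition with bags of size at most $w$,
one of which contains all roots outside $K$. We identify roots with their
positions in the list.

Now consider a rooted graph in which some vertices are {\em marked}. Its
non-roots are called {\em inner} vertices. A {\em link} is a path between two
distinct roots that contains no marked vertex and no third root. The {\em
profile} of the graph records which roots are marked and which pairs of roots
are linked. The graph is a {\em shape} if any two roots are joined by a path,
marked or not, that contains no third root.

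From now on every symbol of $\tau$ comes with a shape that has one root for each
position. The graph $\Gamma(G)$ of a pattern is obtained by replacing each
hyperedge by a copy of its shape. It has the roots of $G$, and a vertex is marked
if it is marked in at least one of the copies. The profile of $G$ is that of
$\Gamma(G)$. By cutting paths at the vertices of $U$, we see that the profile of
$U[G]$ depends only on $U$ and the profile of $G$.

\begin{lemma}\label{lem:closure}
Let $\cP$ and $\cP'$ be regular families of $p$-rooted $\tau$-patterns. The
following families are regular. Bounds on their indices are computable from
those of $\cP$ and $\cP'$ and from $p$ and $w$.
\begin{enumerate}[(a)]
\item $\cP\cap\cP'$.
\item Every class of $\sim_\cP$.
\item The $p$-rooted patterns with a given profile.
\item The $(K,w)$-narrow $p$-rooted patterns.
\item Given a $\tau$-pattern for each symbol of a type $\tau'$, the
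$\tau'$-patterns with $p'\ge p$ roots that become members of $\cP$ when the given
patterns are substituted and the last $p'-p$ roots are forgotten.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) the pair of classes determines the new class. Parts (b) and (c) follow
from the compatibility of classes and profiles with substitution. Part (d)
states that a graph, namely the Gaifman graph minus $K$ with the other roots
made into a clique, has treewidth less than $w$. This property has a finite
congruence of computable index for each number of roots~\cite{LA}. In (e),
substitution turns contexts into contexts, so the new class of a pattern is
determined by the $\sim_\cP$-class of the substituted pattern.
\end{proof}

Our targets $Z$ have a distinguished element $\star$. Let $Q\subseteq Z^p$, and
let $I,J$ be disjoint sets of positions. An {\em $(I,J)$-section} of $Q$ is the
subset of $Z^I\times Z^J$ obtained by fixing the values in all other positions.
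A {\em box} is a product of a subset of $Z^I$ and a subset of $Z^J$.

\begin{definition}\label{def:simple}
A relation is {\em $r$-simple} for a profile $\pi$ if
\begin{enumerate}[(i)]
\item each of its tuples has $\star$ in all marked positions, and
\item whenever $\pi$ has no link between disjoint sets $I$ and $J$, every
$(I,J)$-section is a union of at most $r$ boxes.
\end{enumerate}
A target $Z$ is $r$-simple if each relation $R(Z)$ is $r$-simple for the profile
of the shape of $R$.
\end{definition}

Given (i), it is enough to check (ii) for non-empty sets of unmarked positions.
In particular, if all unmarked positions are pairwise linked, then every relation
satisfying (i) is $1$-simple. A homomorphism from $G$ to a simple target sends
all marked vertices of $G$ to $\star$.

The next two propositions have the following common hypothesis.
\begin{quote}
$(*)$\quad $Z$ is an $r$-simple target, $\cP$ is a regular family of $p$-rooted
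patterns, and for every $G\in\cP$ the inner vertices of $\Gamma(G)$ induce a
graph of ladder number at most $k$.
\end{quote}
The last condition then holds for all members $G$ of useful classes, since the
inner vertices of $\Gamma(G)$ remain inner in $\Gamma(U[G])$ and induce the same
graph there. We call a number {\em bounded} if an upper bound for it can be
computed from $p,r,k,w$, the number and arities of the symbols, and a bound on
the index of $\cP$. Such a bound depends neither on $Z$ nor on the shapes.

\begin{prop}\label{prop:simple}
Assume $(*)$. Suppose that all members of $\cP$ have the profile $\pi$ and are
$(K,w)$-narrow, where $K$ is the set of all roots. Then $\cP(Z)$ is $N$-simple
for $\pi$, with $N$ bounded.
\end{prop}

\begin{prop}\label{prop:boxes}
Assume $(*)$. Let the root positions be partitioned into $I$, $J$ and $K$.
Suppose that every member of $\cP$ is $(K,w)$-narrow and has no link between $I$
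and $J$. Then every $(I,J)$-section of $\cP(Z)$ is a union of boundedly many
boxes.
\end{prop}

The difference is that in Proposition~\ref{prop:boxes} the roots to be separated
count towards the width. That proposition is trivial for $w=0$, since $I$ and
$J$ are then empty. In Section~\ref{sec:roots} we deduce
Proposition~\ref{prop:simple} for $w$ from Proposition~\ref{prop:boxes} for $w$.
In Section~\ref{sec:width} we deduce Proposition~\ref{prop:boxes} for $w$ from
Proposition~\ref{prop:simple} for $w-1$. Together these steps prove both
propositions for all types and all values of the parameters.

\begin{proof}[Proof of Theorem~\ref{th:up} from Proposition~\ref{prop:simple}]
Fix the number $m$ of roots. The type $\tau$ has a symbol $(R,\varphi,\lambda)$
with positions $0,\dots,s$ for each $R\in\sigma$ of arity $\ell$, each
surjection $\varphi:\{1,\dots,\ell\}\to\{1,\dots,s\}$ and each partial map
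$\lambda$ from $\{1,\dots,s\}$ to $\{1,\dots,m\}$. Its shape is the complete
graph on the positions, with the domain of $\lambda$ marked. A hyperedge with
this symbol and vertices $u_0,\dots,u_s$ {\em stands for} the tuple
$(u_{\varphi(1)},\dots,u_{\varphi(\ell)})$ of $R$. For $i\ge1$ it gives $u_i$
the {\em label} $\lambda(i)$ if this is defined, and the label $u_0$ otherwise.

Let $\cP$ consist of the patterns with two roots $a,b$ such that
\begin{itemize}
\item every hyperedge has a root in position $0$ and in no other position,
\item no vertex receives two different labels, and
\item the non-roots, with the tuples for which the hyperedges stand, form a
member of $\cO$.
\end{itemize}
This family is regular, with a computable bound on its index. Indeed, whether
$U[G]\in\cP$ depends only on $U$ and the following data: whether some non-root
of $G$ occurs in position $0$ or has two labels; which roots of $G$ occur in
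position $0$; the labels of each root; and, for each set $M$ of unlabelled
roots, the $\sim_\cO$-class of the rooted structure that $G$ describes on its
vertices outside $M$.

For $G\in\cP$, the inner vertices of $\Gamma(G)$ induce the Gaifman graph of a
member of $\cO$. The roots $a$ and $b$ are unmarked. They are not linked, because
the label is constant along a path of unmarked inner vertices.

The elements of $Z$ are $\star$, the non-empty $m$-rooted $\sigma$-structures
$\BX$ (one for each isomorphism class), and their non-root vertices. The relation
$(R,\varphi,\lambda)$ consists of the tuples $(\BX,z_1,\dots,z_s)$ with the
following properties. We have $z_i=\star$ on the domain of $\lambda$, the other
$z_i$ are non-roots of $\BX$, and
$(z_{\varphi(1)},\dots,z_{\varphi(\ell)})\in R(\BX)$ when each $z_i=\star$ is
read as root number $\lambda(i)$. This target is $1$-simple. We claim that
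$$(\BX,\BY)\in\cP(Z)\iff[\BX+\BY]\in\UP(\cO).$$
Given a homomorphism from $\BF\in\cO$ to $[\BX+\BY]$, attach each tuple of $\BF$
to $a$ if its image is a tuple of $\BX$, and to $b$ otherwise. Let $\lambda$
record the vertices sent to roots. This gives a member of $\cP$ and a suitable
homomorphism to $Z$. Conversely, given such a homomorphism, send the vertices
with a numerical label to that root, those labelled $a$ or $b$ to their images
in $\BX$ or $\BY$ respectively, and the unlabelled vertices anywhere.

By Proposition~\ref{prop:simple}, $\cP(Z)$ is a union of $N$ boxes, so as a
matrix it has at most $2^N$ distinct rows. The rows are the extension sets. For
$m=0$ the empty structure adds one row and one column, so the index at $m$ is at
most $2^{N+1}+1$ in all cases.
\end{proof}

\subsection{Separating the roots}\label{sec:roots}

\begin{proof}[Proof of Proposition~\ref{prop:simple} for $w$ from
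Proposition~\ref{prop:boxes} for $w$]
Condition (i) of Definition~\ref{def:simple} is clear. Fix disjoint sets $I,J$
of unmarked positions with no link between them, and fix values for the other
positions. Let $Q\subseteq Z^I\times Z^J$ be the resulting section of $\cP(Z)$.
We shall describe certificates for non-membership in $Q$ that can be checked by
comparing a bounded amount of information from the two sides.

Consider the patterns with $p+q$ roots, $0\le q\le w$, that have a useful class
and are $(K,w)$-narrow, where $K$ consists of the first $p$ roots. We call these
roots the {\em main} roots. Sort the patterns by class and profile, and call the
resulting families {\em states}. There are boundedly many states, and by
Lemma~\ref{lem:closure} each satisfies $(*)$. A state with $q=0$ is contained in
$\cP$ or disjoint from it.

A {\em rule} is a pattern with at least $p$ roots, at most $p+w$ vertices and at
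most two hyperedges. Each hyperedge is labelled by a symbol of $\tau$ or by a
state, and in the latter case it begins with the main roots, in order.
Substituting members of the states gives a $(K,w)$-narrow pattern whose class
and profile do not depend on the members chosen. We require this class to be
useful, and call the resulting state the {\em head} of the rule. There are
boundedly many rules. Every $G\in\cP$ can be built by rules: follow a tree
decomposition from the leaves, at each step introducing a vertex or a hyperedge,
forgetting a root, or joining two patterns.

A {\em colouring} of a rule gives each vertex other than the main roots one of
the colours {\em left}, {\em right} and $\star$. The main roots in $I$ count as
left and those in $J$ as right. The colouring is {\em proper} if neither a
hyperedge nor the head has a link between a left and a right position. A {\em
predicate} is a state together with a colouring of its last $q$ roots that is
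proper in the same sense. Its {\em arguments} are the left and right positions
among these $q$ roots.

Let $a\in Z^I$ and $b\in Z^J$. Give the main roots the values $a$, $b$ and the
fixed values, and give the value $\star$ to everything coloured $\star$. For a
predicate $P$ with state $\mathcal S$, this turns $\mathcal S(Z)$ into a relation
$P_{a,b}$ on the arguments of $P$. By Proposition~\ref{prop:boxes}, applied to
the left and the right arguments, there is a bounded $n$ such that every
$P_{a,b}$ is a union of $n$ boxes.

A {\em certificate} for $(a,b)$ assigns to each predicate $P$ a relation
$$\bigcup_{i=1}^nP_i^{\rm left}\times P_i^{\rm right}$$
on its arguments, subject to two conditions.
\begin{enumerate}[(1)]
\item For each properly coloured rule and each choice of values for its left and
right vertices other than the main roots, if all its hyperedges are satisfied,
then so is its head. Symbols of $\tau$ are evaluated in $Z$.
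\item The predicates whose state is contained in $\cP$ are empty.
\end{enumerate}

We claim that a certificate exists if and only if $(a,b)\notin Q$. If
$(a,b)\notin Q$, the relations $P_{a,b}$ form a certificate. Now let $G\in\cP$
and a homomorphism $f$ show that $(a,b)\in Q$. Colour a non-root of $G$ by
$\star$ if it is marked. Colour it left if it can be reached from $I$ in
$\Gamma(G)$ along unmarked inner vertices, and colour it right otherwise.

Build $G$ by rules. Each of them is then properly coloured. Indeed, suppose that
a link in a shape or in an intermediate pattern joins a left vertex to a right
vertex $v$. Its interior consists of unmarked inner vertices of $\Gamma(G)$, and
its ends are unmarked in $\Gamma(G)$. If $v$ is a non-root, it should have been
coloured left. If $v\in J$, then $G$ has a link between $I$ and $J$. Both are
impossible. Since $f$ sends marked vertices to $\star$, condition (1) shows
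inductively that $f$ satisfies the head of every rule used. At the last rule this
contradicts (2). The claim is proved.

For each $\tau$-hyperedge of a properly coloured rule, write the relevant section
of its relation as a union of $r$ boxes. Here the main roots in $I$ and $J$ are
among the left and right positions, so the boxes can be chosen independently of
$a$ and $b$. For given values of the vertices, the implication in (1) is now a
fixed Boolean function of boundedly many {\em left bits} and {\em right bits},
which express membership in the factors of the boxes. The left bits depend only
on $a$, the sets $P_i^{\rm left}$ and the values of the left vertices.

The {\em left trace} of $a$ and the sets $P_i^{\rm left}$ records which of these
sets are empty and, for each properly coloured rule, which vectors of left bits
occur. Right traces are defined in the same way. The number $t$ of possible left
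traces is bounded, and the two traces determine whether (1) and (2) hold. By the
claim, the row $\{b\mid(a,b)\in Q\}$ therefore depends only on the set of left
traces that $a$ can have as the sets $P_i^{\rm left}$ vary. So $Q$ has at most
$2^t$ distinct rows, and it is a union of at most $2^t$ boxes.
\end{proof}

\subsection{Reducing the width}\label{sec:width}

Let $w\ge1$, assume Proposition~\ref{prop:simple} for $w-1$, and let $\cP$, $I$,
$J$, $K$ be as in Proposition~\ref{prop:boxes}. We first decompose a single
pattern $G\in\cP$ into boundedly many layers of smaller width. This is where the
ladder number is used.

Let $S$ consist of the marked roots of $\Gamma(G)$ and of an inclusion-minimal
set of marked inner vertices such that $I$ and $J$ are still not linked when only
$S$ is marked. By minimality,
\begin{quote}
$(\dagger)$\quad every inner vertex $s\in S$ lies on a path from $I$ to $J$ that
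contains no other vertex of $S$ and no root except its ends.
\end{quote}

We define certain subpatterns $D$ of $G$, called {\em parts}, starting with $G$
itself. Every hyperedge of $G$ that contains a non-root of $D$ will belong to
$D$. Write $S(D)$ for the set of inner vertices of $\Gamma(D)$ that lie in $S$,
and $X(D)$ for the set of roots of $D$ outside $K$. Call $D$ {\em narrow} if it
is $(K',w)$-narrow for the set $K'$ of its roots that lie in $K$.

\begin{lemma}\label{lem:split}
Let $D$ be a narrow part. There are a set $W$ of vertices of $D$ containing its
roots and a set $Y\subseteq W$ of size at most $w$ with the properties below.

The {\em subparts} of $D$ are the hyperedges contained in $W$, each rooted at all
its vertices, and one pattern for each component $C$ of the Gaifman graph of $D$
minus $W$. The latter consists of $C$ and the hyperedges meeting $C$, and its
roots are the neighbours of $C$ in $W$. The {\em torso} has vertex set $W$ and one
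hyperedge on the roots of each subpart. Its roots are those of $D$, followed by
the other vertices of $Y$.
\begin{enumerate}[(a)]
\item The torso is $(K'',w-1)$-narrow, where $K''$ is the set of all its roots.
\item The torso and all subparts have at most $p+2w$ roots.
\item If $D'$ is a subpart arising from a component and $S(D')\ne\emptyset$, then
$D'$ is narrow, $X(D')$ consists of non-roots of $D$, and
$S(D')\subsetneq S(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a tree decomposition showing that $D$ is narrow, and root it at a node whose
bag contains $X(D)$. Give each $s\in S(D)$ a {\em home} node. If $s$ is a vertex
of $D$, its home is a node whose bag contains $s$. If $s$ lies inside the shape
of a hyperedge $e$, its home is a node whose bag contains all vertices of $e$
outside $K$. Let $t$ be the lowest common ancestor of the homes, or the root node
if $S(D)=\emptyset$. Put $Y=\beta(t)$. Let $\Delta$ be the subtree consisting of
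$t$ and those of its descendants whose bags meet $Y$. Let $W$ consist of the
roots of $D$ and the vertices in the bags of $\Delta$.

For a component $C$, the nodes whose bags meet $C$ form a subtree disjoint from
$\Delta$. There are two cases.

If these nodes are not descendants of $t$, every neighbour of $C$ is a root of
$D$ or lies in $Y$. The subpart $D'$ has $S(D')=\emptyset$, because the home bag
of an element of $S(D')$ would meet $C$.

Otherwise they lie in the subtree rooted at a node $u\notin\Delta$ whose parent
$u'$ is in $\Delta$. Then $X(D')\subseteq\beta(u)\cap\beta(u')$, and this subtree
shows that $D'$ is narrow. A root of $D$ in $\beta(u)$ would also lie in $Y$, but
$\beta(u)$ avoids $Y$. So $X(D')$ consists of non-roots of $D$. The elements of
$S(D')$ have their homes in the subtree rooted at $u$. If $S(D)\ne\emptyset$,
then by the choice of $t$ some element of $S(D)$ does not. This proves (b) and
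(c).

For (a), use the bags $\beta(v)\setminus Y$ with $v\in\Delta$. They have size at
most $w-1$ and cover the non-roots of the torso. We have just seen that they
accommodate the hyperedges coming from components. The non-roots in an original
hyperedge contained in $W$ also lie in one of these bags, by the Helly property
of subtrees.
\end{proof}

Apply the lemma to $G$, and then repeatedly to all subparts described in (c). The
subparts that are not split further are called {\em terminal}.

\begin{lemma}\label{lem:depth}
Let $G=D_0,D_1,\dots,D_n$ be non-terminal parts, each a subpart of the preceding
one. Then $n\le w^2d^{d^k}$, where $d=2w+2$.
\end{lemma}
\begin{proof}
Let $V_i$ be the set of inner vertices of $\Gamma(D_i)$, let $X_i=X(D_i)$, and
let $\Lambda$ be the graph induced on $V_0$. For $i\ge1$ we have $|X_i|\le w$ and
$V_i\cup X_i\subseteq V_{i-1}$, and every path of $\Lambda$ from $V_i$ to its
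complement meets $X_i$. For $1\le i<n$ choose $s_i\in S(D_i)\setminus S(D_{i+1})$,
and choose $s_n\in S(D_n)$.

First we observe that no vertex $v$ of $\Lambda$ can be joined to more than $d$
of the vertices $s_i$ by paths of $\Lambda$ that are disjoint apart from $v$. Let
$j$ be the largest index with $v\in V_j$. The paths with $i\le j-1$ meet $X_j$,
and those with $i\ge j+2$ meet $X_{j+2}$. Neither set contains $v$. So there are
at most $2w+2$ paths.

Take the path given by $(\dagger)$ for $s_i$ and delete its ends and $s_i$. Both
remaining halves meet $X_1$. They lie in different components of
$\Lambda\setminus S$, since $I$ and $J$ are not linked. Suppose that
$n>w^2d^{d^k}$. Then there are two distinct components $A$ and $B$ of
$\Lambda\setminus S$ such that more than $d^{d^k}$ of the $s_i$ have neighbours
in both.

Take a breadth-first spanning tree of $A$, attach these $s_i$ as leaves, and keep
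only the paths from the root to them. By the observation, every vertex has at
most $d$ children. Such a tree with more than $d^{\ell}$ leaves has a path from
the root to a leaf on which at least $\ell+1$ vertices have two or more children.
The portion of this path in $A$ is a shortest path in $A$, hence induced.
Branching off at those vertices, we obtain $d^k+1$ disjoint paths from an induced
path of $A$ to vertices $s_i$. They lie in $A$ except for their last vertices.

Repeat the argument in $B$ with these $d^k+1$ vertices $s_i$. It gives $k+1$
disjoint paths from an induced path of $B$ to some of them. There is no edge
between $A$ and $B$, so we have found a ladder with $k+1$ rungs in $\Lambda$,
contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boxes} for $w$ from
Proposition~\ref{prop:simple} for $w-1$]
A {\em marked pattern} is a $\tau$-pattern $D$ together with an arbitrary set of
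vertices of $\Gamma(D)$, which replaces the original marks. Its {\em kind} is the
pair $\kappa=(c,\pi)$ formed by the $\sim_\cP$-class of $D$ and the profile under
the new marks. We consider only kinds with a useful class and at most $p+2w$
roots. There are boundedly many of them.

A kind is a symbol of a new type $\tau'$ if it contains a marked pattern whose
graph is a shape. Choose one such pattern as its representative, and let its
marked graph be the shape of the symbol. For a $\tau'$-pattern $T$ let $T^\circ$
be the result of substituting the representatives. Apart from the marks,
$\Gamma(T)=\Gamma(T^\circ)$.

We construct relations $Q^0_\kappa\subseteq Q^1_\kappa\subseteq\cdots$ for all
kinds $\kappa=(c,\pi)$ such that
\begin{equation}\label{eq:inv}
Q^h_\kappa\subseteq c(Z)\quad\mbox{and}\quad Q^h_\kappa\mbox{ is $r_h$-simple for }\pi,
\end{equation}
where $r_h$ is bounded whenever $h$ is.

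Call a marked pattern {\em basic} if all its unmarked roots are pairwise linked,
or if it is a single hyperedge, rooted at its vertices in order, in which every
marked inner vertex was marked originally. Let $Q^0_\kappa$ consist of the tuples
that have $\star$ in the marked positions of $\pi$ and belong to $D(Z)$ for some
basic $D$ of kind $\kappa$. If all unmarked positions of $\pi$ are pairwise
linked, this relation is $1$-simple. Otherwise only single hyperedges contribute.
For them, an original link between two roots unmarked in $\pi$ is still a link.
Since $Z$ is $r$-simple, (\ref{eq:inv}) holds with $r_0=r|\tau|+1$.

Given the relations $Q^h_\kappa$, let $Z^h$ be the $r_h$-simple $\tau'$-target
that they define on the elements of $Z$. Let $\kappa=(c,\pi)$ have $q$ roots, and
let $\pi'$ be a profile on $q'$ roots, $q\le q'\le p+2w$. Let
$\cT_{\kappa,\pi'}$ consist of the $\tau'$-patterns $T$ of profile $\pi'$ such
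that
\begin{itemize}
\item $T$ is $(K'',w-1)$-narrow, where $K''$ is the set of all its roots, and
\item after the last $q'-q$ roots are forgotten, $T$ has profile $\pi$ and
$T^\circ$ lies in $c$.
\end{itemize}
This family is regular by Lemma~\ref{lem:closure}, as $\pi'$ determines the
profile after forgetting. It satisfies the ladder condition of $(*)$ because $c$
is useful. By Proposition~\ref{prop:simple} for $w-1$, the relation
$\cT_{\kappa,\pi'}(Z^h)$ is $N$-simple for $\pi'$, with $N$ computable from $r_h$
and the given data. Let $Q^{h+1}_\kappa$ be the union of $Q^h_\kappa$ and the
projections of these relations to the first $q$ positions, over all $q'$ and
$\pi'$.

We check (\ref{eq:inv}). Take a homomorphism from $T\in\cT_{\kappa,\pi'}$ to
$Z^h$. By induction, each hyperedge of $T$ can be replaced by a $\tau$-pattern of
the right class to which the homomorphism extends. The resulting pattern is
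equivalent to $T^\circ$. Hence $Q^{h+1}_\kappa\subseteq c(Z)$.

Condition (i) of Definition~\ref{def:simple} is inherited by the projections. For
(ii), let $I',J'$ be disjoint sets of unmarked positions with no link of $\pi$
between them. Add to $I'$ the forgotten positions that can be reached from $I'$
by links of $\pi'$ through forgotten positions, and add the other forgotten
positions to $J'$. There is no link of $\pi'$ between the enlarged sets, since it
would produce a link of $\pi$ between $I'$ and $J'$. So the corresponding sections
of $\cT_{\kappa,\pi'}(Z^h)$ are unions of $N$ boxes, and so are their
projections. As there are boundedly many $\pi'$, this gives $r_{h+1}$.

Put $H=w^2d^{d^k}+1$. Let $G\in\cP$ and let $f$ be a homomorphism from $G$ to
$Z$. Choose $S$ and the parts of $G$ as above, and mark in each part the vertices
of $S$. Every vertex of $G$ in $S$ was marked originally, so $f$ sends it to
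$\star$.

The graph of every subpart is a shape, so its kind is a symbol of $\tau'$. This
is clear for a single hyperedge. For a subpart arising from a component $C$, two
roots are joined through $C$ in the Gaifman graph, and each step can be followed
inside the shape of a hyperedge without meeting its other vertices. If this
subpart is terminal, the interior of the resulting path avoids $S$. Hence all
terminal parts are basic, and $f$ sends their root tuples into the relations
$Q^0_\kappa$ of their kinds.

Now let $D$ be a non-terminal part of kind $\kappa=(c,\pi)$, and suppose that $f$
sends the root tuples of all its subparts into the relations of $Z^h$. Label each
hyperedge of the torso $T$ by the kind of its subpart. Then $f$ restricts to a
homomorphism from $T$ to $Z^h$. Every vertex of $S\cap W$ lies in a hyperedge of
$D$, so it is a marked root of some subpart. Thus $T$ arises from the marked
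pattern $D$ by exchanging the subparts for others of the same class and profile.
After the additional roots are forgotten, $T$ therefore has profile $\pi$ and
$T^\circ$ lies in $c$. By Lemma~\ref{lem:split} we have
$T\in\cT_{\kappa,\pi'}$ for some $\pi'$, so $f$ sends the root tuple of $D$ into
$Q^{h+1}_\kappa$.

By Lemma~\ref{lem:depth} it follows that $f$ sends the root tuple of $G$ into
$Q^H_{(c,\pi)}$, where $(c,\pi)$ is the kind of $G$ marked by $S$. Here
$c\subseteq\cP$, and $\pi$ has no link between $I$ and $J$. Together with
(\ref{eq:inv}) this gives
$$\cP(Z)=\bigcup Q^H_{(c,\pi)},$$
the union being taken over the boundedly many kinds with these two properties.
Every $(I,J)$-section of each term is a union of at most $r_H$ boxes. This proves
Proposition~\ref{prop:boxes} for $w$.

The induction is now complete, and Theorems~\ref{th:up} and~\ref{th:main} follow.
\end{proof}

\end{document}
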